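\documentclass[aps,prl,twocolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\kk}[1]{|#1\rangle\!\rangle}
\newcommand{\bb}[1]{\langle\!\langle #1|}

\begin{document}
\title{Optimal Simultaneous Certification of Schmidt Numbers from Subsystem Overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inner product criterion of Li \emph{et al.} bounds the Schmidt numbers of two unknown states by the ratio of their global overlap to a local one. The randomized measurement that yields this ratio also yields the ratios obtained by discarding any subset of one party's sites. We determine the best bound that these ratios allow: it is the Schmidt number of a single symmetric state built from them. We then derive a family of explicit inequalities which has the inner product criterion as an endpoint. We prove that this family gives the exact asymptotic tradeoff between the Schmidt number and the probability that the two states differ on few sites. Without further measurements, it certifies exponentially large Schmidt numbers for states in which the inner product criterion finds no entanglement at all. On qubit registers, and with a suitable second state, the same data detect every state with a nonpositive partial transpose, and certify half the local dimension as the Schmidt number of a bound entangled state. We also answer two questions left open by Li \emph{et al.}
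\end{abstract}
\maketitle

\emph{Introduction.---} The Schmidt number counts the local levels needed to prepare a bipartite state, and it is the standard measure of high-dimensional entanglement \cite{TH00}. Since tomography is out of reach for large systems, it is usually certified through the fidelity with a known target. This requires a trusted reference frame, and it misses the unfaithful states \cite{Weilenmann}.

Local randomized measurements offer another route. Their second moments give purities and the overlap $\langle\rho,\sigma\rangle=\tr[\rho\sigma]$ of two separately prepared states \cite{Elben}. Their higher moments have been used to detect bound entanglement and Schmidt numbers \cite{Imai,Liu}. Recently, Li \emph{et al.} \cite{Li} showed that overlaps certify two unknown states at once: if either state has Schmidt number at most $r$, then
\begin{equation}\label{eq:IPC}
\langle\rho,\sigma\rangle\le r\,\langle\rho_X,\sigma_X\rangle,\qquad X=A,B .
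\end{equation}
This is the $r$-inner product criterion ($r$-IPC). Its case $r=1$ goes back to observable bounds on the concurrence \cite{Mintert}, and its case $\sigma=\rho$ appears in Ref.~\cite{Yi}. It has since been applied to experimental data \cite{Wang}.

The $r$-IPC has two limitations. It detects the same states as the $r$-reduction criterion ($r$-RC) \cite{Li}, so it is blind to all undistillable states and to many distillable ones \cite{HH99}. It is also fragile, because one flipped qubit can make the global overlap of two maximally entangled states vanish. However, the measurement proposed in Ref.~\cite{Li} randomizes each site separately and so yields the overlap on every subsystem, while Eq.~\eqref{eq:IPC} uses only three of these numbers. How much more can the same data certify?

In this work we find the optimal bound for the ratios obtained by discarding sites of one party (Theorem 1). We turn it into explicit inequalities (Theorem 2) and prove that their exponents are tight (Theorem 3). The main outside tool is the multiplicativity of norms of depolarizing channels, proved by King for qubits \cite{King} and by Fang for qudits \cite{Fang}.

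\vskip 4pt
\emph{Subsystem overlaps and the defect distribution.---} Let Alice hold $m$ sites of dimension $\ell\ge2$, and put $d=\ell^m$. Bob's dimension is arbitrary. Every bipartite system is of this form with $m=1$. We write $\SN(\rho)\le r$ if $\rho$ is a mixture of pure states of Schmidt rank at most $r$. The projectors onto the standard maximally entangled states of local dimension $d$ and $\ell$ are denoted by $\Psi$ and $\Psi_\ell$.

For $T\subseteq[m]=\{1,\dots,m\}$, let $\rho_{TB}$ be the reduced state of Bob's system and Alice's sites in $T$, and set
\begin{equation}
q_T=\langle\rho_{TB},\sigma_{TB}\rangle .
\end{equation}
Thus $q_{[m]}$ is the global overlap and $q_\emptyset=\langle\rho_B,\sigma_B\rangle$. We assume $q_\emptyset>0$, since otherwise all $q_T$ vanish. For $S\subseteq[m]$ define
\begin{equation}\label{eq:P}
P(S)=\sum_{K\subseteq S}(-1)^{|S|-|K|}\,\ell^{|K|-m}\,\frac{q_{[m]\setminus K}}{q_\emptyset}.
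\end{equation}
Appendix A shows that $P$ is a probability distribution and that
\begin{equation}\label{eq:Pq}
\frac{q_T}{q_\emptyset}=\ell^{|T|}\sum_{S:\,S\cap T=\emptyset}P(S).
\end{equation}
So $P$ carries the same information as the ratios $q_T/q_\emptyset$. We call it the \emph{defect distribution} of the pair. If $\rho$ and $\sigma$ arise from $\Psi$ by random Pauli errors, then $S$ is the set of sites on which the two errors differ.

To $P$ we associate the multi-isotropic state \cite{VW,CK}
\begin{equation}\label{eq:omega}
\omega_P=\sum_{S}P(S)\bigotimes_{i\notin S}\Psi_\ell\ \bigotimes_{i\in S}\frac{\I-\Psi_\ell}{\ell^2-1}
\end{equation}
on $\mathbb{C}^d\otimes\mathbb{C}^d$. All results below also hold with the roles of Alice and Bob exchanged.

\vskip 8pt
\emph{Site-resolved criterion for Schmidt number.---} The $r$-IPC says that $P(\emptyset)\le r/d$, so it uses one value of the defect distribution. Our first result uses all of them.

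\emph{Theorem 1.---}(Optimal simultaneous bound) If $(\rho,\sigma)$ has defect distribution $P$, then
\begin{equation}\label{eq:main}
\min\{\SN(\rho),\SN(\sigma)\}\ \ge\ \SN(\omega_P)\ \ge\ \frac{\langle\rho,\sigma\rangle}{\langle\rho_B,\sigma_B\rangle}.
\end{equation}
For every probability distribution $P$, the pair $(\omega_P,\Psi)$ has defect distribution $P$ and attains the first inequality. Hence no bound that depends only on the ratios $q_T/q_\emptyset$, linear or not, is better.

The proof is given in Appendix A. Since $\SN(\omega_P)$ need not be easy to compute, we now give inequalities that can be checked directly. For $\lambda,\tau\in[0,1]$ and $p=2/(1+\lambda)$, define the single-site constant
\begin{equation}\label{eq:kappa}
\kappa(\lambda,\tau)=\max_{0\ne v\in\mathbb{R}_{\ge0}^\ell}\frac{\tau\|v\|_2^2+(1-\tau)\|v\|_1^2/\ell}{\|v\|_p^2}.
\end{equation}
It suffices to maximize over $v=(1,x,\dots,x)$ with $0\le x\le1$ \cite{Fang}.

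\emph{Theorem 2.---}(Weighted inner product criterion) Suppose that $\SN(\rho)\le r$ or $\SN(\sigma)\le r$, and let $\lambda,\tau_1,\dots,\tau_m\in[0,1]$. Then
\begin{equation}\label{eq:weighted}
G:=\sum_SP(S)\prod_{i\in S}\tau_i\ \le\ r^{\lambda}\prod_{i=1}^m\kappa(\lambda,\tau_i).
\end{equation}
If $\ell=2$, the same inequality with $2r$ in place of $r$ holds for $P$ conditioned on $|S|$ being even, or on $|S|$ being odd, whenever that event has positive probability. A violation shows that both states have Schmidt number at least $r+1$.

The proof is given in Appendix B. As $\kappa(1,0)=1/\ell$, the $r$-IPC is the endpoint $\lambda=1$, $\tau_i=0$. Positive weights $\tau_i$ discount a defect without discarding the event. We describe the consequences in points (i)--(v).

(i) No new measurement is needed. In the protocol of Refs.~\cite{Elben,Li}, Bob also holds $\ell$-level sites, and the same random single-site unitaries are applied to both states. Let $D_A$ and $D_B$ be the Hamming distances between the two outcome strings on Alice's and Bob's sides. For $\tau_i=\tau$, Appendix B gives
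\begin{equation}\label{eq:kernel}
q_\emptyset\,G=d_B\,\mathbb{E}\Big[\Big(\tau-\frac{1-\tau}{\ell}\Big)^{D_A}\Big(-\frac1\ell\Big)^{D_B}\Big],
\end{equation}
where the average is over unitaries and outcomes. The choices $\tau=0$ and $\tau=1$ give the two overlaps used by the $r$-IPC. Only one number in the postprocessing changes.

(ii) The family \eqref{eq:weighted} is asymptotically tight. Fix $\ell$. Call a triple $(R,\delta,\Gamma)$ of nonnegative numbers \emph{attainable} if, for every $\epsilon>0$ and all large $m$, some pair satisfies
\begin{equation*}
\SN(\rho)\le e^{m(R+\epsilon)},\quad P\big(|S|\le(\delta+\epsilon)m\big)\ge e^{-m(\Gamma+\epsilon)}.
\end{equation*}

\emph{Theorem 3.---}(Tightness) (a) For all $m$, $\lambda$ and $\tau_i=\tau$, there are an integer $r$ and a pair with $\SN(\rho)=\SN(\sigma)=r$ that attains Eq.~\eqref{eq:weighted} up to a factor $(m+1)^{2\ell}$.

(b) A triple is attainable if and only if
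\begin{equation}\label{eq:region}
\lambda R+s\delta+\Gamma\ge-\ln\kappa(\lambda,e^{-s})
\end{equation}
for all $\lambda\in[0,1]$ and $s\ge0$.

The proof is given in Appendix C. The $r$-IPC describes only the section $\delta=0$ of this region. Related sharp tradeoffs for functions on the Boolean cube are studied in Refs.~\cite{PS,KS}.

(iii) For qubits the bound has a closed form. Let $h(x)=-x\ln x-(1-x)\ln(1-x)$, and put
\begin{equation}
\mathcal{E}(\delta)=h\Big(\tfrac12-\sqrt{\delta(1-\delta)}\Big)\quad\text{for }\delta\le\tfrac12,
\end{equation}
with $\mathcal{E}(\delta)=0$ for $\delta>\frac12$.

\emph{Corollary 1.---} Let $\ell=2$ and $0<\eta\le1$. Suppose that $P\ge\eta P'$ for a probability distribution $P'$, and let $\delta_i=P'(i\in S)$. Then the Schmidt number $r$ of either state satisfies
\begin{equation}\label{eq:cor}
\ln r\ge\sum_{i=1}^m\mathcal{E}(\delta_i)-2\sqrt{m\ln(1/\eta)}.
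\end{equation}
In particular, $P(|S|\le\delta m)\ge\eta$ implies $\ln r\ge m\mathcal{E}(\delta)-2\sqrt{m\ln(1/\eta)}$.

The proof is given in Appendix D. Any fixed defect density below one half, seen with fixed probability, therefore certifies an exponentially large Schmidt number. For $\eta=1$, the underlying matrix inequality is essentially Beigi's quantum Faber--Krahn inequality \cite{Beigi}.

\emph{Example 1.---} Let $\rho_k$ be obtained from $m$ Bell pairs by a uniformly random Pauli error on exactly $k$ of Alice's qubits, and let
\begin{equation}\label{eq:example}
\rho=\eta\,\rho_k+(1-\eta)\,\I/d^2
\end{equation}
with any fixed $\eta\in(0,1]$. Take $k=m/10$ and $\sigma=\Psi$. Table~\ref{tab} shows that Corollary 1 exceeds the $r$-IPC by an exponential factor, even if the $r$-IPC is given its best partner $\sigma$. It also exceeds the $r$-fidelity based criterion ($r$-FBC) and the realignment and negativity bounds \cite{JK,ES}, evaluated with full knowledge of $\rho$.

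\begin{table}[t]
\caption{Certified value of $\frac1m\log_2\SN(\rho)$ as $m\to\infty$ in Example 1. The entries are derived in Appendix D.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lc}
Criterion & Exponent\\ \hline
$r$-IPC with any partner, $r$-RC, $r$-FBC & $\le0.373$\\
Best single ratio $q_T/q_\emptyset$ for $\sigma=\Psi$ & $\le0.532$\\
Realignment, negativity & $\le0.687$\\
Corollary 1 & $\ge0.721$
\end{tabular}
\end{ruledtabular}
\end{table}

(iv) Two states can certify each other although neither is visible to the $r$-IPC.

\emph{Example 2.---} Let both $\rho$ and $\sigma$ have the form \eqref{eq:example} with $k=m/5$, possibly with different $\eta$. For large $m$ both satisfy the reduction criterion, so the $r$-IPC detects no entanglement in either of them, with any partner. Corollary 1, applied to their mutual overlaps, gives
\begin{equation}
\SN(\rho),\ \SN(\sigma)\ge2^{0.163\,m}
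\end{equation}
for large $m$. When $\sigma=\rho$, this uses subsystem purities only.

(v) On qubit registers the data contain the whole positive partial transpose (PPT) criterion, and they reach bound entanglement.

\emph{Proposition 1.---} Let $\ell=2$.

(a) For every state $\rho$ that is not PPT, there is a $\sigma$ with $\SN(\omega_P)\ge2$.

(b) For odd $m\ge3$ there is a PPT state $\rho$ for which Theorem 2, with $\sigma=\Psi$, certifies Schmidt number $d/2$.

(c) If $\rho$ is PPT, then $\SN(\omega_P)\le d/2$ for every $\sigma$. So (b) is optimal for these data.

The proof is given in Appendix E. Part (a) uses the two-copy form of the qubit transposition, known for $\sigma=\rho$ \cite{AL}. Part (b) uses the state of P\'al and V\'ertesi \cite{PV} and the inequality
\begin{equation}\label{eq:parity}
d\,P(\emptyset)\le2r\,P(|S|\text{ even}),
\end{equation}
which is the endpoint of the even family in Theorem 2. For odd $m$ this endpoint corresponds to Park's $r$-positive version \cite{Park} of the Breuer--Hall map \cite{BH}. The state and the map are thus known. What we add is that overlaps of unknown states evaluate the map, and that these ratios can certify no more for PPT states.

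Li \emph{et al.} asked whether the $1$-IPC is always stronger than the $p_3$-PPT criterion \cite{p3}. It is not, as the antisymmetric Werner states show (Appendix E). By Proposition 1, the site-resolved criterion on three qubits per party is strictly stronger than the full PPT criterion, and on any qubit register it detects every state that a test of partial transpose moments detects.

\vskip 8pt
\emph{Relations to positive maps, fidelities and entanglement of formation.---} The $r$-IPC is the overlap form of the $r$-RC. In the same way, since Theorem 2 holds for all $\sigma$, every state with $\SN(\rho)\le r$ satisfies
\begin{equation}\label{eq:operator}
\Big(\bigotimes_i\Lambda_{\tau_i}\otimes\mathrm{id}_B\Big)(\rho)\le r^\lambda\prod_i\kappa(\lambda,\tau_i)\ \I_A\otimes\rho_B,
\end{equation}
where $\Lambda_\tau(M)=\tau\,\tr[M]\,\I+(1-\tau)M/\ell$. This gives a continuous family of $r$-positive maps that contains the $r$-reduction map.

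A second question of Ref.~\cite{Li} is whether the $r$-IPC is stronger than the $r$-FBC for $r\ge2$. The answer is yes.

\emph{Proposition 2.---} If $\rho\le r\,\rho_A\otimes\I_B$, then $\langle\Phi|\rho|\Phi\rangle\le\nu_1+\dots+\nu_r$ for every pure state $|\Phi\rangle$ with squared Schmidt coefficients $\nu_1\ge\nu_2\ge\cdots$.

So every state detected by the $r$-FBC violates the $r$-RC. It is then detected by the $r$-IPC, and by Theorem 1, with a suitable partner. The examples of Ref.~\cite{Li} show that the converse fails.

Finally, $q_\emptyset$ is often exponentially small, which makes all ratio criteria costly for large $m$. If the qubits are entangled in known pairs, this can be avoided by combining the bound of Ref.~\cite{Mintert} with the recently proved strong superadditivity of the entanglement of formation for two qubits \cite{Dong,Fang2}.

\emph{Proposition 3.---} Let each party hold $m$ qubits, and put
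\begin{equation*}
c_i=2\langle\rho_{A_iB_i},\sigma_{A_iB_i}\rangle-2\min_{X=A_i,B_i}\langle\rho_X,\sigma_X\rangle .
\end{equation*}
Then the Schmidt number $r$ of either state satisfies $\ln r\ge\sum_i\mathcal{E}\big((1-c_i)/2\big)$.

Each $c_i$ has a bounded single-round estimator, so by Hoeffding's inequality $O(\epsilon^{-2}\log m)$ rounds estimate all of them to accuracy $\epsilon$ with high probability. Both propositions are proved in Appendix F.

\vskip 8pt
\emph{Conclusion and Discussions.---} The ratios of subsystem overlaps of two unknown states encode a probability distribution, and the best Schmidt number they certify is that of the associated multi-isotropic state. The $r$-IPC reads one value of this distribution. Its generating function obeys explicit inequalities that tolerate a finite density of defects, have optimal exponents, and can improve the certified Schmidt number by an exponential factor. For qubits, its parity reveals the partial transpose and bound entanglement.

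Several problems remain. (1) Theorem 3 concerns the probability of having few defects. Finer features of $P$, such as its parity or its exact zeros, can certify more, and we have no general formula for $\SN(\omega_P)$. (2) Theorem 1 is optimal for the ratios $q_T/q_\emptyset$. Purities, and overlaps in which both parties discard sites, may give further information. (3) We have not treated genuine multipartite entanglement, which is the third question of Ref.~\cite{Li}.

\onecolumngrid
\appendix

\section{Appendix A: Proof of Theorem 1}

For a matrix $X$ write $\kk{X}=\sum_{jk}X_{jk}|j\rangle|k\rangle$. The Schmidt rank of $\kk{X}$ is the rank of $X$. Let $U_e$, $e\in(\mathbb{Z}_\ell^2)^m$, be the generalized Pauli operators on Alice's sites, and let $\supp(e)$ be the set of sites on which $U_e$ is not the identity. The operators $U_e/\sqrt d$ form an orthonormal basis.

Let $\Pi_S$ be the orthogonal projection onto the span of the $U_e$ with $\supp(e)=S$. On one site, $\kk{\I}$ spans the range of $\Psi_\ell$, and the traceless matrices span its complement. Hence, under $C\mapsto\kk{C}$, the projection $\Pi_S$ becomes
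\begin{equation*}
\widehat\Pi_S=\bigotimes_{i\notin S}\Psi_\ell\ \bigotimes_{i\in S}(\I-\Psi_\ell).
\end{equation*}

\emph{Lemma 1.---} Let $\rho=\sum_a\kk{X_a}\bb{X_a}$ and $\sigma=\sum_b\kk{Y_b}\bb{Y_b}$, and let $C_{ab}=X_aY_b^\dagger$, which is a $d\times d$ matrix. Then
\begin{equation}\label{eq:lemma1}
q_\emptyset P(S)=\frac1d\sum_{\supp(e)=S}\langle U_e^\dagger\rho\,U_e,\sigma\rangle=\sum_{a,b}\|\Pi_SC_{ab}\|_2^2 .
\end{equation}
Moreover, $P$ is a probability distribution and Eq.~\eqref{eq:Pq} holds.

The first equality is the relation between the Shor--Laflamme and the unitary weight enumerators of coding theory \cite{SL,Rains}.

\begin{proof}
Call the middle expression $w_S$. Since $\bb{Y}U_e^\dagger\otimes\I\kk{X}=\tr[U_e^\dagger XY^\dagger]$, it equals the last expression, and $w_S\ge0$. For $K\subseteq[m]$, the Pauli twirl gives
\begin{equation*}
\sum_{\supp(e)\subseteq K}U_e^\dagger\rho\,U_e=\ell^{|K|}\,\I_K\otimes\tr_K\rho,
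\qquad\text{so}\qquad
\sum_{S\subseteq K}w_S=\ell^{|K|-m}q_{[m]\setminus K}.
\end{equation*}
M\"obius inversion yields $w_S=q_\emptyset P(S)$. The choice $K=[m]\setminus T$ gives Eq.~\eqref{eq:Pq}, and $T=\emptyset$ gives $\sum_SP(S)=1$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $\SN(\rho)=r$, and choose the $X_a$ of rank at most $r$. Then every $C_{ab}$ has rank at most $r$. By Lemma 1,
\begin{equation*}
\Omega=\frac1{q_\emptyset}\sum_{a,b}\kk{C_{ab}}\bb{C_{ab}}
\end{equation*}
is a state with $\SN(\Omega)\le r$ and $\tr[\Omega\widehat\Pi_S]=P(S)$. It can be viewed as the result of entanglement swapping between $\rho$ and the complex conjugate of $\sigma$, an operation that is never carried out.

Average $\Omega$ over the unitaries $\bigotimes_i(u_i\otimes u_i^*)$ with independent Haar random $u_i$. These are local, so the Schmidt number does not increase. On one site the average is the map
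\begin{equation*}
M\mapsto\tr[M\Psi_\ell]\,\Psi_\ell+\tr[M(\I-\Psi_\ell)]\,\frac{\I-\Psi_\ell}{\ell^2-1}.
\end{equation*}
Hence the averaged state is $\omega_P$, and $\SN(\omega_P)\le\SN(\rho)$. The $q_T$ are symmetric in $\rho$ and $\sigma$, so also $\SN(\omega_P)\le\SN(\sigma)$.

The fidelity bound of Ref.~\cite{TH00} gives $\SN(\omega_P)\ge d\,\tr[\omega_P\Psi]=d\,P(\emptyset)=q_{[m]}/q_\emptyset$. This is the second inequality.

Finally, let $\sigma=\Psi$. Then $q_\emptyset=1/d$ and $\sum_{\supp(e)=S}U_e\Psi U_e^\dagger=\widehat\Pi_S$, so Eq.~\eqref{eq:lemma1} becomes
\begin{equation}\label{eq:PPsi}
P(S)=\tr[\rho\,\widehat\Pi_S].
\end{equation}
Thus $(\omega_P,\Psi)$ has defect distribution $P$. As $\SN(\Psi)=d\ge\SN(\omega_P)$, this pair attains the first inequality.
\end{proof}

\section{Appendix B: Proof of Theorem 2}

Let $\|\cdot\|_p$ be the unnormalized Schatten norm, and let $\|\mathcal{N}\|_{p\to2}=\max_{M\ne0}\|\mathcal{N}(M)\|_2/\|M\|_p$, where $M$ ranges over complex matrices. We use the following known result.

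\emph{Lemma 2.---}(King \cite[Sec.~2]{King} for $\ell=2$; Fang \cite[Prop.~B.1]{Fang} for all $\ell$) Let $\mathcal{D}_t(M)=tM+(1-t)\tr[M]\,\I/\ell$ on $\ell\times\ell$ matrices, with $0\le t\le1$. For every completely positive map $\mathcal{N}$ and $1\le p\le2$,
\begin{equation*}
\|\mathcal{D}_t\otimes\mathcal{N}\|_{p\to2}=\|\mathcal{D}_t\|_{p\to2}\,\|\mathcal{N}\|_{p\to2}.
\end{equation*}

The idea of combining such norm bounds with H\"older's inequality to bound a rank is taken from Refs.~\cite{MO,Beigi}. We keep the exact norm also outside the hypercontractive range, which Theorem 3 requires.

\begin{proof}[Proof of Theorem 2]
Let $p=2/(1+\lambda)\in[1,2]$. If an $\ell\times\ell$ matrix $M$ has the vector of singular values $v$, then
\begin{equation*}
\|\mathcal{D}_{\sqrt\tau}(M)\|_2^2=\tau\|M\|_2^2+\frac{1-\tau}{\ell}|\tr M|^2\le\tau\|v\|_2^2+\frac{1-\tau}{\ell}\|v\|_1^2,
\end{equation*}
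with equality for $M=\mathrm{diag}(v)$. Hence $\|\mathcal{D}_{\sqrt\tau}\|_{p\to2}^2=\kappa(\lambda,\tau)$.

The map $\mathcal{D}=\bigotimes_i\mathcal{D}_{\sqrt{\tau_i}}$ multiplies $\Pi_SC$ by $\prod_{i\in S}\sqrt{\tau_i}$. If $C$ has rank at most $r$, H\"older's inequality gives $\|C\|_p^2\le r^{2/p-1}\|C\|_2^2=r^\lambda\|C\|_2^2$. Applying Lemma 2 site by site, we obtain
\begin{equation}\label{eq:rank}
\sum_S\|\Pi_SC\|_2^2\prod_{i\in S}\tau_i=\|\mathcal{D}(C)\|_2^2\le\prod_i\kappa(\lambda,\tau_i)\,\|C\|_p^2\le r^\lambda\prod_i\kappa(\lambda,\tau_i)\sum_S\|\Pi_SC\|_2^2 .
\end{equation}
If either state has Schmidt number at most $r$, the matrices $C_{ab}$ of Lemma 1 can be chosen of rank at most $r$. Summing Eq.~\eqref{eq:rank} over them and dividing by $q_\emptyset$ proves Eq.~\eqref{eq:weighted}.

Now let $\ell=2$. Let $V$ be the $m$-fold tensor power of the Pauli $y$ matrix, and let $\widetilde C=VC^{\mathrm T}V^\dagger$ be the spin flip of $C$. On one qubit the spin flip fixes $\I$ and negates the three Pauli matrices, so $\Pi_S\widetilde C=(-1)^{|S|}\Pi_SC$. Therefore
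\begin{equation*}
\tfrac12(C+\widetilde C)=\sum_{|S|\ \mathrm{even}}\Pi_SC,\qquad\tfrac12(C-\widetilde C)=\sum_{|S|\ \mathrm{odd}}\Pi_SC .
\end{equation*}
The spin flip preserves rank, so both matrices have rank at most $2r$. Apply Eq.~\eqref{eq:rank} to either of them, with $2r$ in place of $r$, and sum over $C=C_{ab}$. This proves the conditional inequalities.
\end{proof}

To express $G$ through overlaps, expand $\prod_{i\in S}\tau_i=\prod_{i=1}^m\big(\tau_i+(1-\tau_i)\mathbf 1[i\notin S]\big)$ and use Eq.~\eqref{eq:Pq}. This gives
\begin{equation*}
q_\emptyset G=\sum_Tq_T\prod_{i\in T}\frac{1-\tau_i}{\ell}\prod_{i\notin T}\tau_i=\Big\langle\Big(\bigotimes_i\Lambda_{\tau_i}\otimes\mathrm{id}_B\Big)(\rho),\,\sigma\Big\rangle,
\end{equation*}
and Eq.~\eqref{eq:operator} follows. By Ref.~\cite{Elben}, the overlap on a set of sites is the mean of a product over these sites, with a factor $\ell$ where the two outcomes agree and $-1$ where they differ. In the sum over $T$, Alice's site $i$ thus contributes $1$ if the outcomes agree and $\tau_i-(1-\tau_i)/\ell$ if they differ. This is Eq.~\eqref{eq:kernel}.

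\section{Appendix C: Proof of Theorem 3}

\begin{proof}
(a) Write $\kappa=\kappa(\lambda,\tau)$, and let $v$ attain the maximum in Eq.~\eqref{eq:kappa}. The matrix $M=\mathrm{diag}(v)^{\otimes m}$ satisfies $\|\mathcal{D}(M)\|_2=\kappa^{m/2}\|M\|_p$. Its diagonal entry at a string depends only on how often each symbol occurs in the string. Hence $M=\sum_{j=1}^Jc_j\I_{Z_j}$, where $J\le(m+1)^\ell$, $c_j\ge0$, the $Z_j$ are disjoint sets of strings, and $\I_Z$ projects onto the strings in $Z$. By the triangle inequality, one of the terms, say $c\,\I_Z$, satisfies
\begin{equation*}
\|\mathcal{D}(c\,\I_Z)\|_2\ge J^{-1}\kappa^{m/2}\|M\|_p\ge J^{-1}\kappa^{m/2}\,c\,|Z|^{1/p}.
\end{equation*}
The first inequality shows that $c>0$. Take $\rho=\sigma=\kk{\I_Z}\bb{\I_Z}/|Z|$, which has Schmidt number $r=|Z|$. The matrix in Lemma 1 is proportional to $\I_Z$, so
\begin{equation}\label{eq:sharp}
G=\frac{\|\mathcal{D}(\I_Z)\|_2^2}{|Z|}\ge(m+1)^{-2\ell}\,r^\lambda\kappa^m .
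\end{equation}
For $\lambda=1$ the vector $v=(1,0,\dots,0)$ is optimal, because $\|v\|_2\le\|v\|_1$. In that case we may take $r=1$.

(b) For a pair as in the definition of attainability, and $\tau=e^{-s}$, we have $G\ge e^{-sm(\delta+\epsilon)-m(\Gamma+\epsilon)}$. Theorem 2 and $\epsilon\to0$ give Eq.~\eqref{eq:region}.

For the converse, let $\mathcal{A}$ be the set of attainable triples. By definition it is closed, and a triple stays in it when a coordinate is increased. Under tensor products of pairs, Schmidt numbers are submultiplicative and defect distributions multiply. This has two consequences.

First, $\mathcal{A}$ is convex. To obtain a convex combination with weights $t$ and $1-t$, use pairs on $\lfloor tm\rfloor$ and $m-\lfloor tm\rfloor$ sites.

Second, a pair on $n$ sites with $\SN(\rho)=r$ and $P(|S|=k)=\pi>0$ gives
\begin{equation}\label{eq:block}
\tfrac1n(\ln r,\ k,\ -\ln\pi)\in\mathcal{A}.
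\end{equation}
To see this, take $\lfloor m/n\rfloor$ copies of the pair and put $\Psi_\ell$ on the remaining sites of both states. The padding creates no defects and multiplies the Schmidt number by at most $\ell^n$. In particular, $\rho=\sigma=|00\rangle\langle00|$ on one site gives $(0,0,\ln\ell)\in\mathcal{A}$.

Suppose that a nonnegative triple $(R,\delta,\Gamma)$ satisfies Eq.~\eqref{eq:region} but is not in $\mathcal{A}$. By the separation theorem there are real numbers $\lambda,s,\gamma$ with
\begin{equation}\label{eq:sep}
\lambda R+s\delta+\gamma\Gamma<\inf_{(R',\delta',\Gamma')\in\mathcal{A}}(\lambda R'+s\delta'+\gamma\Gamma').
\end{equation}
They are nonnegative, since otherwise the infimum would be $-\infty$. If $\gamma=0$, the point $(0,0,\ln\ell)$ makes the infimum zero, which is impossible. So we may rescale to $\gamma=1$.

Put $\lambda'=\min\{\lambda,1\}$, and take the pair from (a) on $n$ sites for the parameters $(\lambda',e^{-s})$. Then $r^{\lambda'}=r^\lambda$, because $r=1$ when $\lambda\ge1$. By Eq.~\eqref{eq:sharp}, some $k\in\{0,\dots,n\}$ satisfies
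\begin{equation*}
P(|S|=k)\,e^{-sk}\ge(n+1)^{-2\ell-1}\,r^{\lambda}\,\kappa(\lambda',e^{-s})^n .
\end{equation*}
Using Eq.~\eqref{eq:block} and letting $n\to\infty$, we find that the infimum in Eq.~\eqref{eq:sep} is at most $-\ln\kappa(\lambda',e^{-s})$. By Eq.~\eqref{eq:region}, this is at most $\lambda'R+s\delta+\Gamma\le\lambda R+s\delta+\Gamma$. This contradicts Eq.~\eqref{eq:sep}.
\end{proof}

\section{Appendix D: Proof of Corollary 1 and details of the examples}

\begin{proof}[Proof of Corollary 1]
For $x\in[0,\frac12]$ put $\Delta(x)=\frac12-\sqrt{x(1-x)}$. This function maps $[0,\frac12]$ onto itself and is its own inverse, so $\mathcal{E}(\Delta(x))=h(x)$. With $(1-x)/x=e^{2t}$ one finds
\begin{equation*}
\Delta=\frac12\Big(1-\frac1{\cosh t}\Big),\qquad\mathcal{E}'(\Delta)=-\frac{2t}{\sinh t}.
\end{equation*}
Both increase with $t\ge0$, and the second runs from $-2$ to $0$. Hence $\mathcal{E}$ is convex and nonincreasing, and $\mu_i:=-\mathcal{E}'(\delta_i)$ lies in $[0,2]$. By convexity,
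\begin{equation}\label{eq:tangent}
h(x)+\mu_i\Delta(x)\ge\mathcal{E}(\delta_i)+\mu_i\delta_i\qquad\text{for all }x\in[0,\tfrac12].
\end{equation}

In Eq.~\eqref{eq:kappa} it suffices to take $v=(\sqrt x,\sqrt{1-x})$. The numerator is $1-(1-\tau)\Delta(x)\le e^{-(1-\tau)\Delta(x)}$. The logarithm of the denominator is $\lambda$ times the R\'enyi entropy of order $1/(1+\lambda)\le1$ of $(x,1-x)$, so it is at least $\lambda h(x)$.

Let $0<\lambda\le1$ and $\tau_i=e^{-\lambda\mu_i}$. Since $1-\tau_i\ge\lambda\mu_i-\lambda^2\mu_i^2/2$, $\mu_i\le2$ and $\Delta\le\frac12$, we have $(1-\tau_i)\Delta\ge\lambda\mu_i\Delta-\lambda^2$. With Eq.~\eqref{eq:tangent} this gives
\begin{equation*}
\ln\kappa(\lambda,\tau_i)\le-\lambda\big(\mathcal{E}(\delta_i)+\mu_i\delta_i\big)+\lambda^2 .
\end{equation*}
On the other hand, $P\ge\eta P'$ and Jensen's inequality give $\ln G\ge\ln\eta-\lambda\sum_i\mu_i\delta_i$. Inserting both bounds in Eq.~\eqref{eq:weighted} yields
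\begin{equation*}
\ln r\ge\sum_i\mathcal{E}(\delta_i)-m\lambda-\frac{\ln(1/\eta)}{\lambda}.
\end{equation*}
If $0<\ln(1/\eta)\le m$, choose $\lambda=\sqrt{\ln(1/\eta)/m}$. If $\eta=1$, let $\lambda\to0$. If $\ln(1/\eta)>m$, the right side of Eq.~\eqref{eq:cor} is negative and there is nothing to prove.

For the last statement, let $P'$ be $P$ conditioned on $|S|\le\delta m$. Then $P\ge\eta P'$ and $\sum_i\delta_i\le\delta m$. Convexity and monotonicity give $\sum_i\mathcal{E}(\delta_i)\ge m\mathcal{E}(\delta)$.
\end{proof}

We now turn to the examples. Let $h_2=h/\ln2$ and $\delta=k/m$. The state $\rho_k$ is the uniform mixture of
\begin{equation*}
N=\binom mk3^k=2^{m[h_2(\delta)+\delta\log_23]+o(m)}
\end{equation*}
orthogonal maximally entangled states. So the state \eqref{eq:example} has maximally mixed marginals, $\|\rho\|_\infty\le1/N$ and $\|\rho\|_2\le N^{-1/2}$. For $\delta=1/10$ we have $h_2(\delta)=0.4689\ldots$ and $h_2(\delta)+\delta\log_23=0.6274\ldots$. The entries of Table~\ref{tab} are obtained as follows.

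\begin{enumerate}
\item[(A)] For every partner, both local overlaps equal $1/d$ and the global overlap is at most $1/N$. The ratio in the $r$-IPC is therefore at most $d/N$, whose exponent is below $0.373$. The same limit applies to the $r$-RC and, by Proposition 2, to the $r$-FBC.
\item[(B)] For $\sigma=\Psi$ and $|T|=j$, Eqs.~\eqref{eq:Pq} and \eqref{eq:PPsi} give
$q_T/q_\emptyset=\eta\,2^j\binom{m-j}k/\binom mk+(1-\eta)2^{-j}\le2^m/\binom mk$. The exponent is below $0.532$.
\item[(C)] The realignment and negativity bounds on $\SN(\rho)$ are the trace norms of two $d^2\times d^2$ matrices obtained by rearranging the entries of $\rho$. Both are at most $d\,\|\rho\|_2\le d/\sqrt N$, whose exponent is below $0.687$.
\item[(D)] For $\sigma=\Psi$ we have $P(|S|=k)\ge\eta$. Corollary 1 gives the exponent $\mathcal{E}(1/10)/\ln2=h_2(1/5)=0.7219\ldots$.
\end{enumerate}

In Example 2, $\delta=1/5$ gives $h_2(\delta)+\delta\log_23=1.0389\ldots$. Hence $N\ge d$ for large $m$, and $\rho\le\I/d$, which is the reduction criterion for this state. By Lemma 1, $P$ is the distribution of the set on which the independent Pauli errors of $\rho$ and $\sigma$ differ. Thus $P\ge\eta_\rho\eta_\sigma P'$, where $P'$ is the defect distribution of $(\rho_k,\rho_k)$. For $P'$ we have $\delta_i=1-(1-\delta)^2-\delta^2/3=26/75$, and
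\begin{equation*}
\frac{\mathcal{E}(26/75)}{\ln2}=h_2\Big(\frac12-\frac{7\sqrt{26}}{75}\Big)=0.1638\ldots
\end{equation*}

\section{Appendix E: Partial transposition and bound entanglement}

Let $\Theta(\rho)=(V\otimes\I)\rho^{\mathrm{T}_A}(V^\dagger\otimes\I)$ be the spin flip of Alice's qubits. It is an involution, and $\rho$ is PPT if and only if $\Theta(\rho)\ge0$. On one qubit the spin flip is $M\mapsto\tr[M]\,\I-M$. Hence
\begin{equation}\label{eq:flip}
\langle\Theta(\rho),\sigma\rangle=\sum_T(-1)^{|T|}q_T .
\end{equation}

\begin{proof}[Proof of Proposition 1]
(a) Let $\sigma$ project onto an eigenvector of $\Theta(\rho)$ with negative eigenvalue. Then the sum in Eq.~\eqref{eq:flip} is negative, and in particular $q_\emptyset>0$. The sign of the sum depends only on $P$, so it is also negative for the pair $(\omega_P,\Psi)$. Thus $\omega_P$ is not PPT, and $\SN(\omega_P)\ge2$.

(b) Let $F$ be the swap operator, and put $F_V=\Theta(d\Psi)=(V\otimes\I)F(V^\dagger\otimes\I)$. For odd $m$ we have $V^*=-V^\dagger$, so $F_V\kk{C}=\kk{VC^{\mathrm T}V^*}=-\kk{\widetilde C}$. Therefore $\I+F_V=2\sum_{|S|\ \mathrm{odd}}\widehat\Pi_S$, and
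\begin{equation*}
\rho=\frac{\I+F_V+d\,\Psi}{d(d+2)}
\end{equation*}
is a state. Up to a local unitary it is the P\'al--V\'ertesi state \cite{PV,Park}. Since $\Theta$ exchanges $F_V$ and $d\Psi$, we have $\Theta(\rho)=\rho$, so $\rho$ is PPT. For $\sigma=\Psi$, Eq.~\eqref{eq:PPsi} gives $P(\emptyset)=P(|S|\text{ even})=1/(d+2)$. The even case of Theorem 2 with $\lambda=1$ and $\tau_i=0$ is Eq.~\eqref{eq:parity}, and it gives $r\ge d/2$.

(c) A PPT state satisfies the reduction criterion \cite{HH99}, so $P(\emptyset)\le1/d\le\frac12$. Write $[S]$ for the point mass at $S$, and let $t=P(\emptyset)/(1-P(\emptyset))\le1$. Then
\begin{equation*}
P=\sum_{S\ne\emptyset}P(S)\Big(2t\,\frac{[\emptyset]+[S]}2+(1-t)\,[S]\Big)
\end{equation*}
is a convex combination of the distributions $([\emptyset]+[S])/2$ and $[S]$. The multi-isotropic state of the first is obtained by averaging the normalized vector $\kk{\I+U}$ as in Appendix A, where $U$ is a Hermitian Pauli operator with support $S$. That of the second is obtained from the matrix that equals $|0\rangle\langle1|$ on each site of $S$ and $\I$ elsewhere. Both matrices have rank at most $d/2$. Since $\omega_P$ is linear in $P$, we get $\SN(\omega_P)\le d/2$.
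\end{proof}

For the comparison with the $p_3$-PPT criterion, take $\rho=(\I-F)/(d(d-1))$ with any $d\ge3$. Its marginals are maximally mixed, and $\|\rho\|_\infty=2/(d(d-1))\le1/d$. So the $1$-IPC does not detect it with any partner. Its partial transpose has one eigenvalue $-1/d$ and $d^2-1$ eigenvalues $1/(d(d-1))$. The moments $p_k=\tr[(\rho^{\mathrm T_A})^k]$ therefore satisfy
\begin{equation*}
p_3=\frac1{d^3}\Big(\frac{d+1}{(d-1)^2}-1\Big)\le0<p_2^2,
\end{equation*}
and the $p_3$-PPT criterion detects $\rho$. Both properties of Werner states are known \cite{HH99,p3}.

\section{Appendix F: Proofs of Propositions 2 and 3}

\begin{proof}[Proof of Proposition 2]
Let $|\Phi\rangle=\sum_k\sqrt{\nu_k}\,|e_kf_k\rangle$ be a Schmidt decomposition, and put $a_k=\langle e_k|\rho_A|e_k\rangle$. Then $\sum_ka_k\le1$ and $\langle e_kf_k|\rho|e_kf_k\rangle\le a_k$. Indices with $a_k=0$ have $\rho^{1/2}|e_kf_k\rangle=0$, and we omit them. The vectors $|n_k\rangle=a_k^{-1/2}\rho^{1/2}|e_kf_k\rangle$ have norm at most one.

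For any coefficients $z_k$, let $|\chi\rangle=\sum_kz_ka_k^{-1/2}|e_kf_k\rangle$. By the hypothesis and the orthonormality of the $|f_k\rangle$,
\begin{equation*}
\Big\|\sum_kz_k|n_k\rangle\Big\|^2=\langle\chi|\rho|\chi\rangle\le r\,\langle\chi|\rho_A\otimes\I|\chi\rangle=r\sum_k|z_k|^2 .
\end{equation*}
So the map $z\mapsto\sum_kz_k|n_k\rangle$, and hence its adjoint, has norm at most $\sqrt r$. For every unit vector $|u\rangle$, the numbers $y_k=|\langle u|n_k\rangle|^2$ therefore satisfy $y_k\le1$ and $\sum_ky_k\le r$. Choose $|u\rangle$ parallel to $\rho^{1/2}|\Phi\rangle=\sum_k\sqrt{\nu_ka_k}\,|n_k\rangle$. The Cauchy--Schwarz inequality gives
\begin{equation*}
\langle\Phi|\rho|\Phi\rangle=\Big|\sum_k\sqrt{\nu_ka_k}\,\langle u|n_k\rangle\Big|^2\le\Big(\sum_ka_k\Big)\sum_k\nu_ky_k\le\nu_1+\dots+\nu_r .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition 3]
Let $E_F$ be the entanglement of formation in nats, so that $E_F\le\ln\SN$. We use two known results. First, a two-qubit state with concurrence $\mathcal{C}$ has $E_F=\mathcal{E}((1-\mathcal{C})/2)$ \cite{Wootters}. Second, if $A_1,B_1$ are qubits and $A',B'$ are finite-dimensional, then every state satisfies \cite{Dong,Fang2}
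\begin{equation*}
E_F(A_1A'\!:\!B_1B')\ge E_F(A_1\!:\!B_1)+E_F(A'\!:\!B').
\end{equation*}
Iterating gives $\ln\SN(\rho)\ge\sum_i\mathcal{E}((1-\mathcal{C}_i)/2)$, where $\mathcal{C}_i$ is the concurrence of $\rho_{A_iB_i}$. As $\mathcal{E}$ is nonincreasing, it remains to check that $\mathcal{C}_i\ge c_i$.

This follows from Ref.~\cite{Mintert}, and can be seen directly. Let $\phi$ be a pure two-qubit state with Schmidt coefficients $x,y$, so that its concurrence is $2xy$. Both $\phi-\I\otimes\phi_B$ and $\phi-\phi_A\otimes\I$ have the eigenvalues $-x^2$, $-y^2$ and $\pm xy$. Their expectation value in $\sigma_{A_iB_i}$ is thus at most half the concurrence of $\phi$. Averaging over a decomposition of $\rho_{A_iB_i}$ that attains $\mathcal{C}_i$ gives $c_i\le\mathcal{C}_i$. The statement for $\sigma$ follows by symmetry.
\end{proof}

\twocolumngrid
\end{document}
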